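\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\def\what{\widehat}
\def\ren{{\mathbb{R}^N}}
\def\e{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\lj}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Decay through level sets]
{Nonlocal heat equations: \\ decay through the level sets of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^q$--$L^p$ decay theorem of Brändle and de Pablo for the equation $\partial_tu+\lj u=0$, where $\lj$ has a Lévy kernel $J$ with a power lower bound at infinity. We remove $\min\{J,s\}$ from the kernel and differentiate in $s$. This writes the fundamental solution as an exponentially small measure plus a function with an explicit bound, and Young's inequality ends the proof. The argument needs no Nash or Sobolev inequality, no estimate of the Fourier multiplier and no iteration. It also covers $p=\infty$, with constants independent of $p$ and $q$.
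\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This note is concerned with the rate at which solutions of the problem
\begin{equation}\label{problem}
\partial_tu+\lj u=0\quad\text{in }\ren\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
tend to zero. The dimension $N\ge1$ is arbitrary, and
$$
\lj f(x)=\mathrm{P.V.}\int_{\ren}(f(x)-f(y))J(x-y)\d y.
$$
The function $J$ is a \emph{Lévy kernel}, by which we mean an even, nonnegative Borel function with $\int_\ren J(z)\min\{1,|z|^2\}\d z<\infty$.

\medskip

\noindent{\sc Decay estimates --}
Suppose that $J(z)\ge a|z|^{-N-\alpha}$ for large $|z|$, where $a>0$ and $0<\alpha\le2$. The main result of Brändle and de Pablo \cite[Theorem 4.8]{BdP} says that, given $1<p<\infty$ and $u_0\in L^1\cap L^{\max\{p,2\}}$, there is a time $t_0$ such that
\begin{equation}\label{decay}
\|u(t)\|_p\le ct^{-\frac N\alpha\left(\frac1q-\frac1p\right)}\|u_0\|_q
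\qquad\text{for all } t>t_0,\quad 1\le q<p.
\end{equation}
The size of $J$ at the origin plays no role. Our aim is to give a simpler proof of this fact, see Theorem~\ref{th:main}. We do not need $J$ to be radial or positive near the origin, as is assumed in \cite{BdP}. We also reach $p=\infty$, for which \cite[Theorem 4.9]{BdP} states convergence to zero without a rate.

\medskip

\noindent{\sc Previous proofs --}
Two methods have been used for estimates of this kind. The first is the energy method, see \cite{IR09,CFRT,BdP}. In \cite{BdP} a restricted Nash inequality is derived from a lower bound for the multiplier of $\lj$, the $L^r$-boundedness of a sharp frequency cut-off and the Hardy--Littlewood--Sobolev inequality, with extra cases when $N\le\alpha$. The Stroock--Varopoulos inequality, a differential inequality and an iteration in the exponents then lead to \eqref{decay}. Cañizo and Molino \cite{CM} shortened the first half of this scheme for kernels bounded below near the origin, obtaining the rate $\alpha=2$ with $q=1$.

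The second method works with the fundamental solution $\mu_t$. For integrable $J$ this is an exponentially small Dirac mass plus a function \cite{CCR}, and the difficulty lies in estimating that function. This has been done by Fourier inversion, under hypotheses on $\what J$ \cite{IR07}, and by bounding the convolution powers of $J$ one by one \cite{Kh}. When $\mu_t$ has a bounded density, its supremum is studied through the multiplier in \cite{GS}.

\medskip

\noindent{\sc Idea of the proof --}
We also split $\mu_t$ into a small measure and a function $w$, but we choose the splitting so that $w$ can be bounded by inspection. It is an integral of convolutions of the indicators of the sets $\{J>s\}$ with nonnegative measures of known mass. Since an indicator is at most one, we get
$$
0\le w\le t\int_0^h\exp\Big(-t\int_\ren\min\{J(z),s\}\d z\Big)\d s,
$$
where $h>0$ is a fixed level. For a power tail the right-hand side is at most a multiple of $t^{-N/\alpha}$, by a change of variables.

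Removing an integrable part of a jump kernel is a classical device due to Meyer \cite{Me}. The closest earlier argument known to us is that of Barlow, Grigor'yan and Kumagai \cite[Section 3.1]{BGK}, who show that restoring a bounded part $K$ of the kernel raises the heat kernel by at most $t\|K\|_\infty$. Our Lemma~\ref{lem:split} is an infinitesimal form of their estimate, applied to each horizontal slice of $J$ and keeping track of the mass that remains. Level sets and rearrangements of the kernel have also been used to prove functional inequalities, see for instance \cite{JW,AJ}. We have not seen Lemma~\ref{lem:split} elsewhere, and none of these works is needed to prove it. Our argument uses linearity and translation invariance, so it does not replace the energy method for the nonlinear equations in \cite{BdP}.

\medskip

\noindent{\sc Organization of the paper --}
Section~\ref{sect:prelim} recalls the formula for the solution, and Section~\ref{sect:split} contains the decomposition of $\mu_t$. Estimate \eqref{decay} is proved in Subsection~\ref{subsect:heavy}. The last two subsections are complements. They recover the observation in \cite{BdP} that the rate $\alpha=2$ needs no hypothesis at infinity, and a sufficient condition for $\mu_t$ to be bounded.

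\section{Preliminaries. The fundamental solution}\label{sect:prelim}

We write $\what f(\xi)=\int_\ren\e^{-ix\cdot\xi}f(x)\d x$, and similarly for measures. The multiplier of $\lj$ is
$$
m(\xi)=\int_\ren(1-\cos(z\cdot\xi))J(z)\d z.
$$
We use the existence part of the Lévy--Khintchine theorem \cite[Theorem 8.1]{Sa}: \emph{for every Lévy kernel and every $t>0$ there is a probability measure $\mu_t$ with $\what\mu_t=\e^{-tm}$.} Indeed, for integrable $J$ this measure is
\begin{equation}\label{series}
\mu_t=\e^{-t\|J\|_1}\Big(\delta_0+tJ+\frac{t^2}{2}J*J+\cdots\Big).
\end{equation}
In general one applies this to $\min\{J,n\}$ and lets $n\to\infty$ by Lévy's continuity theorem.

The solution of \eqref{problem} is
$$
u(t)=\mu_t*u_0.
$$
For $u_0\in L^1\cap L^2$ this is the weak solution considered in \cite{BdP}. In fact, by Plancherel's identity the weak formulation reads $\what u(t)=\what u_0-m\int_0^t\what u(\tau)\d\tau$, which forces $\what u(t)=\e^{-tm}\what u_0$.

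\section{Level set decomposition}\label{sect:split}

For $s\ge0$ we put
$$
K_s=\min\{J,s\},\qquad \lambda(s)=\int_\ren K_s(z)\d z.
$$
The integral is finite, because $K_s$ is bounded and $J$ is integrable outside the unit ball.

\begin{lemma}\label{lem:split}
Let $J$ be a Lévy kernel and let $t,h>0$. Then $\mu_t=\nu+w$, where $\nu$ is a nonnegative measure, $w$ is a nonnegative function, and
$$
\nu(\ren)=\e^{-t\lambda(h)},\qquad \|w\|_1\le1,\qquad
\|w\|_\infty\le t\int_0^h\e^{-t\lambda(s)}\d s.
$$
\end{lemma}

\begin{proof}
The function $J-K_s$ is a Lévy kernel with multiplier $m-\lambda(s)+\what K_s$. Let $\nu_s$ be its fundamental solution at time $t$, multiplied by $\e^{-t\lambda(s)}$. Thus $\nu_0=\mu_t$ and
$$
\nu_s\ge0,\qquad \nu_s(\ren)=\e^{-t\lambda(s)},\qquad
\what\nu_s=\e^{-t(m+\what K_s)}.
$$
Let $\chi_s$ be the indicator of $\{J>s\}$. Since $K_s=\int_0^s\chi_\sigma\d\sigma$, we have $\what K_s=\int_0^s\what\chi_\sigma\d\sigma$. Hence, for each $\xi$, the function $s\mapsto\what\nu_s(\xi)$ is absolutely continuous on $[0,h]$, with derivative $-t\what\chi_s(\xi)\what\nu_s(\xi)$. Integrating in $s$, we see that the two sides of
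\begin{equation}\label{identity}
\mu_t=\nu_h+t\int_0^h\chi_s*\nu_s\d s
\end{equation}
have the same Fourier transform, and so they are equal. (Fubini's theorem applies because $\int_0^h\|\chi_s\|_1\d s=\lambda(h)<\infty$ and $s\mapsto\nu_s$ is weakly continuous, hence measurable.)

Take $\nu=\nu_h$, and let $w$ be the last term in \eqref{identity}. Then $\|w\|_1\le\mu_t(\ren)=1$, and the bound for $\|w\|_\infty$ follows from $0\le\chi_s*\nu_s\le\nu_s(\ren)=\e^{-t\lambda(s)}$.
\end{proof}

\begin{remark}
Identity \eqref{identity} has a probabilistic meaning, which we do not use. As in the rejection method, see \cite{Ro}, represent the jumps made up to time $t$ by Poisson points $(z,s)$ of intensity $t$ under the graph of $J$. There is no point below height $s$ with probability $\e^{-t\lambda(s)}$. If the lowest point has height $s$, its jump is uniformly distributed on $\{J>s\}$ and independent of the other jumps. When $J$ has a heavy tail, this one jump spreads the solution enough to give \eqref{decay}.
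\end{remark}

\section{Decay of the solutions}\label{sect:decay}

\subsection{Heavy tails}\label{subsect:heavy}

The next theorem contains \cite[Theorems 4.8 and 4.9]{BdP}.

\begin{theorem}\label{th:main}
Let $J$ be a Lévy kernel with $J(z)\ge a|z|^{-N-\alpha}$ for $|z|\ge R$, where $a,R,\alpha>0$. Let $1<p\le\infty$ and $u_0\in L^1(\ren)\cap L^p(\ren)$. Then, for all $t>0$ and $1\le q<p$,
\begin{equation}\label{alltimes}
\|u(t)\|_p\le Ct^{-\frac N\alpha\left(\frac1q-\frac1p\right)}\|u_0\|_q+\e^{-bt}\|u_0\|_p,
\end{equation}
where $b,C>0$ depend only on $N,\alpha,a,R$. Moreover, there is a time $t_0$, independent of $q$, for which \eqref{decay} holds with $c=C+1$.
\end{theorem}

\begin{proof}
Put $h=aR^{-N-\alpha}$. Given $0<s\le h$, define $r\ge R$ by $ar^{-N-\alpha}=s$. For $|z|>r$ both $J(z)$ and $s$ are at least $a|z|^{-N-\alpha}$, so that
$$
\lambda(s)\ge a\int_{|z|>r}|z|^{-N-\alpha}\d z=\kappa s^{\frac\alpha{N+\alpha}},
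\qquad \kappa=\kappa(N,\alpha,a)>0.
$$
Lemma~\ref{lem:split} therefore gives $\nu(\ren)\le\e^{-bt}$, with $b=\kappa h^{\alpha/(N+\alpha)}$, and
$$
\|w\|_\infty\le t\int_0^\infty\exp\big(-\kappa ts^{\frac\alpha{N+\alpha}}\big)\d s=At^{-N/\alpha},
\qquad A=\frac{\Gamma(2+N/\alpha)}{\kappa^{1+N/\alpha}}.
$$
Let $\theta=1/q-1/p$. As $\|w\|_1\le1$, we have $\|w\|_{1/(1-\theta)}\le\|w\|_\infty^\theta$, and Young's inequality yields
\begin{equation}\label{young}
\|u(t)\|_p\le\|w*u_0\|_p+\|\nu*u_0\|_p
\le\|w\|_\infty^\theta\|u_0\|_q+\nu(\ren)\|u_0\|_p.
\end{equation}
This proves \eqref{alltimes} with $C=\max\{1,A\}$.

It remains to absorb the exponential term, and we may assume $u_0\ne0$. Choose a unit cube $Q$ with $\delta=\int_Q|u_0|>0$. By Hölder's inequality, $\|u_0\|_q\ge\delta$ for every $q$. Take $t_0\ge1$ such that $\e^{-bt}\|u_0\|_p\le\delta t^{-N/\alpha}$ for $t>t_0$. For these times the last term in \eqref{alltimes} is at most $t^{-N\theta/\alpha}\|u_0\|_q$, and \eqref{decay} follows.
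\end{proof}

\begin{remark}
As in \cite{BdP}, the time $t_0$ depends on $u_0$. This cannot be avoided, nor can the last term in \eqref{alltimes} be dropped. If $J$ is integrable and $u_0\ge0$, then \eqref{series} gives $\|u(t)\|_p\ge\e^{-t\|J\|_1}\|u_0\|_p$, while $\|u_0\|_p/\|u_0\|_q$ can be arbitrarily large.
\end{remark}

\subsection{Arbitrary tails}\label{subsect:light}

With no hypothesis at infinity, the decay may come from many short jumps instead of a long one. To see it, we combine Lemma~\ref{lem:split} with the usual separation of low and high frequencies, as in \cite{CCR,IR07}.

\begin{theorem}\label{th:light}
Let $J$ be a Lévy kernel that does not vanish almost everywhere. Let $1<p\le\infty$ and $u_0\in L^1(\ren)\cap L^p(\ren)$. Then \eqref{decay} holds for some $t_0$, with $\alpha=2$ and $c=c(N,J)$.
\end{theorem}

\begin{proof}
Let $K$ be the restriction of $K_1$ to a ball so large that $\int K>0$. The multiplier of $K$ is continuous, is positive for $\xi\ne0$, and tends to $\int K$ at infinity by the Riemann--Lebesgue lemma. For small $\xi$ it is at least $\frac14\int(z\cdot\xi)^2K(z)\d z$, a positive definite quadratic form. Since $J\ge K$, we get $m(\xi)\ge c_1\min\{1,|\xi|^2\}$ with $c_1>0$.

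Write $\mu_t=\nu+w$ as in Lemma~\ref{lem:split}, with $h=1$. Then $|\what w|\le1$ and $\|w\|_2^2\le\|w\|_\infty\le t$. Moreover,
$$
\mu_{3t}=\mu_t*(\nu+w)*(\nu+w)=\widetilde\nu+\widetilde w,
\qquad \widetilde w=\mu_t*w*w,
$$
where $\|\widetilde w\|_1\le1$ and $\widetilde\nu\ge0$ has mass at most $2\e^{-t\lambda(1)}$, with $\lambda(1)>0$. Fourier inversion and Plancherel's identity give
$$
\|\widetilde w\|_\infty\le\frac1{(2\pi)^N}\int_\ren\e^{-tm}|\what w|^2\d\xi
\le\int_{|\xi|<1}\e^{-c_1t|\xi|^2}\d\xi+t\e^{-c_1t}\le c_2t^{-N/2}.
$$
We now apply \eqref{young} to this decomposition of $\mu_{3t}$, and absorb the exponential term as in the proof of Theorem~\ref{th:main}.
\end{proof}

\subsection{Regularizing effect}\label{subsect:regular}

The decay depends on $\lambda(s)$ for small $s$, whereas large values of $s$ detect the singularity of $J$. If $J\notin L^1(\ren)$, then $\lambda(h)\to\infty$ as $h\to\infty$, so the mass of $\nu_h$ tends to zero. By monotone convergence in \eqref{identity}, $\mu_t$ is then a function, and
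$$
\|\mu_t\|_\infty\le t\int_0^\infty\e^{-t\lambda(s)}\d s.
$$
For example, let $J(z)\ge a|z|^{-N}$ for $|z|<\varepsilon$. For large $s$, integration over $(a/s)^{1/N}<|z|<\varepsilon$ gives $\lambda(s)\ge a\omega_N\log(s\varepsilon^N/a)$, where $\omega_N$ is the volume of the unit ball. Hence $\mu_t$ is bounded for $t>1/(a\omega_N)$. In particular, it is bounded for all $t>0$ if $|z|^NJ(z)\to\infty$ as $z\to0$. This recovers the sufficient conditions for boundedness in \cite[Corollary 4.5]{BdP}; see \cite{dPLQR} for a study of the gradual smoothing produced by kernels of order $|z|^{-N}$.

\end{document}
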